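# A short proof of the Batchenko–Gesztesy theorem on complex algebro-geometric Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batchenko and Gesztesy determined the spectrum of a Jacobi operator whose coefficients are complex quasi-periodic solutions of a stationary Toda equation with nonsingular spectral curve. We give a short, self-contained proof of their full theorem. The theta function formulas, the special homology basis and the theory of almost periodic functions are replaced by one differential identity for 2×2 matrices. The coefficients need only be bounded.

## 1. The theorem

Let $a,b$ be bounded complex sequences on $\mathbb Z$, and define $H$ on $\ell^2(\mathbb Z)$ by
$$(H\psi)_n=a_n\psi_{n+1}+a_{n-1}\psi_{n-1}+b_n\psi_n .$$
Write $f^\pm(n)=f(n\pm1)$. The pair $(a,b)$ solves the *$p$th stationary Toda equation* if there are sequences $f_j,g_j$ $(0\le j\le p+1)$, with $f_0=1$ and with $g_0,f_{p+1},g_{p+1}$ constant, such that for $0\le j\le p$
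$$
\begin{aligned}
2f_{j+1}+g_j+g_j^-&=2bf_j,\\
g_{j+1}-g_{j+1}^-+2\big(a^2f_j^+-(a^-)^2f_j^-\big)&=b(g_j-g_j^-).
\end{aligned}\tag{1}
$$
Put
$$F_n(z)=\sum_{j=0}^p f_j(n)z^{p-j},\qquad G_n(z)=-z^{p+1}+\sum_{j=0}^p g_j(n)z^{p-j}+f_{p+1}.$$
Multiplying (1) by $z^{p-j}$ and summing over $j$ gives
$$
\begin{aligned}
G_n+G_{n-1}&=-2(z-b_n)F_n,\\
(z-b_n)(G_n-G_{n-1})&=-2(a_n^2F_{n+1}-a_{n-1}^2F_{n-1}).
\end{aligned}\tag{2}
$$
Hence $G_n^2-G_{n-1}^2=4F_n(a_n^2F_{n+1}-a_{n-1}^2F_{n-1})$, so the polynomial
$$R=G_n^2-4a_n^2F_nF_{n+1}=\prod_{m=0}^{2p+1}(z-E_m)\tag{3}$$
does not depend on $n$. The spectral curve is $X=\{(z,y)\in\mathbb C^2:y^2=R(z)\}$.

With $\langle u\rangle=\lim_{N\to\infty}(2N+1)^{-1}\sum_{|n|\le N}u_n$, define
$$\langle F(z)\rangle=\prod_{j=1}^p(z-\tilde\lambda_j),\qquad L(z,y)=\Big\langle \log\Big|\frac{G(z)-y}{G(z)+y}\Big|\Big\rangle .$$
Thus $L$ is the quantity $\operatorname{Re}\langle\ln\frac{G-y}{G+y}\rangle$ of [1]. As in [1, Remark 3.6], this mean is taken for large $|z|$ and then continued analytically to all of $X$. We will prove that both means and the continuation exist. Let
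$$\Sigma=\{z\in\mathbb C: L(z,y)=0\},$$
and let $\nu(z)$ be the number of $j$ with $\tilde\lambda_j=z$.

We write $\sigma_{\rm p},\sigma_{\rm r},\sigma_{\rm c},\sigma_{\rm ap}$ for the point, residual, continuous and approximate point spectrum. The essential spectrum $\sigma_{\rm e}(H)$ consists of those $z$ for which $H-z$ has infinite-dimensional kernel or non-closed range.

**Theorem.** *Let $a,b$ be bounded (for instance, quasi-periodic) complex solutions of the $p$th stationary Toda equation, and suppose the $E_m$ are distinct. Then:*

*(i) $\sigma_{\rm p}(H)=\sigma_{\rm r}(H)=\emptyset$, and $\sigma(H)=\sigma_{\rm c}(H)=\sigma_{\rm e}(H)=\sigma_{\rm ap}(H)$.*

*(ii) $\sigma(H)=\Sigma=\{z: H\psi=z\psi \text{ has a nonzero bounded solution}\}$.*

*(iii) Every $z\in\sigma(H)$ satisfies*
$$\inf\operatorname{Re}b-2\sup|\operatorname{Re}a|\le\operatorname{Re}z\le\sup\operatorname{Re}b+2\sup|\operatorname{Re}a|,$$
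*and the same inequalities with $\operatorname{Im}$ in place of $\operatorname{Re}$.*

*(iv) $\sigma(H)$ consists of finitely many simple analytic arcs, which end only at points $E_m$ or $\tilde\lambda_j$.*

*(v) Each $E_m$ is met by exactly $2\nu(E_m)+1$ arcs. Adjacent arcs form the angle $2\pi/(2\nu(E_m)+1)$.*

*(vi) Crossings can occur. They take place exactly at the points $\tilde\lambda_j\notin\{E_m\}$ at which $L=0$. At such a point $2\nu(\tilde\lambda_j)+2$ arcs converge, and adjacent arcs form the angle $\pi/(\nu(\tilde\lambda_j)+1)$.*

*(vii) $\mathbb C\setminus\sigma(H)$ is path-connected.*

The cases called generic in [1] are $\nu=0$ in (v), giving one arc, and $\nu=1$ in (vi), giving a right-angle crossing. We also show that the diagonal Green's function is $-F_n/y$, so our $\tilde\lambda_j$ agree with those defined in [1] through its mean.

### Previous results

For real coefficients the spectrum is classically a finite union of intervals; see [2]. The recursion (1) and its polynomial and matrix formulations are also standard [2, 3]. For complex periodic coefficients, Naĭman [7] showed that the spectrum consists of piecewise analytic arcs. Papanicolaou [8] and Lu and You [6] studied that case further using the Floquet discriminant, which requires periodicity.

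For complex quasi-periodic coefficients the theorem is due to Batchenko and Gesztesy [1, Theorem 1.1], and I know of no other proof. Their argument controls the growth of solutions through the theta function formula for the Baker–Akhiezer function. That formula needs nonspecial divisors, Abel's theorem and Riemann's vanishing theorem. They also use Bohr's theory of almost periodic functions. Finally, they need a homology basis in which a certain period vector is real, which they obtain from the theory of periodic meromorphic functions of several variables by perturbing the branch points [1, Appendix B].

### What is new

The new part is the proof of the growth estimate in Section 3, which replaces all of this machinery. We derive the identity (8) and integrate it in two ways:

- Around closed paths, it shows that $\langle F\rangle\,dz/y$ has purely imaginary periods.
- From $(z,-y)$ to $(z,y)$, it gives the size of the solutions up to constant factors.

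The only global fact needed about the curve is that a harmonic function on a compact connected Riemann surface is constant. Quasi-periodicity is never used.

Two familiar ideas lie behind (8). One is Kato's adiabatic transport of an eigenprojection [5]. The other is the Johnson–Moser relation between the mean Green's function and the derivative of the Floquet exponent [4]. The deductions in Sections 4 and 5 follow standard lines, as in [1], and are given in full. No result from the references is assumed.

**Notation.** A prime denotes $d/dz$. Vectors and matrices carry the Euclidean (Hilbert–Schmidt) norm. We write $u_n\asymp v_n$ if $u_n/v_n$ lies between two positive constants. Constants in $\asymp$ and $O(\cdot)$ are independent of the lattice indices, but may depend on the point or path under consideration.

## 2. Two solutions for each point of the curve

First, $a_n\ne0$, since otherwise $R=G_n^2$ would have multiple zeros.

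Next, the coefficients of $F_n$ and $G_n$ are bounded in $n$. Indeed, for $0\le j\le p$, comparing coefficients of $z^{2p+1-j}$ in (3) expresses $g_j$ as a polynomial in $a$ and the $f_i,f_i^+,g_i$ with $i<j$. Together with the first equation of (1), this gives boundedness by induction on $j$.

Set
$$A_n=\frac1{a_n}\begin{pmatrix}z-b_n&-1\\ a_n^2&0\end{pmatrix},\qquad M_n=\begin{pmatrix}-G_n&-2F_{n+1}\\ 2a_n^2F_n&G_n\end{pmatrix}.$$
Define $T_n$ for all $n\in\mathbb Z$ by $T_0=I$ and $T_n=A_nT_{n-1}$. Then $\det T_n=1$. Solutions of $H\psi=z\psi$ correspond to sequences $U_n=T_nU_0$ through
$$U_n=(\psi_{n+1},\,a_n\psi_n)^{\top}.$$

We have $M_nA_n=A_nM_{n-1}$. The off-diagonal entries of this equation are the first identity in (2), the upper left entry is the second, and the lower right entry is trivial. Together with (3), this gives
$$M_nT_n=T_nM_0,\qquad \operatorname{tr}M_n=0,\qquad M_n^2=R\,I.\tag{4}$$

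Fix $P=(z,y)\in X$. The matrix $M_0+y$ has determinant $y^2-R=0$. It therefore has the form $x\mapsto\det(x,U_0^-)\,U_0^+$ for some vectors $U_0^\pm$. Let $U_n^\pm=T_nU_0^\pm$, and let $\psi^\pm$ be the corresponding solutions. Conjugating by $T_n$, then taking the trace, and then applying Cramer's rule, we obtain in turn
$$
\begin{gathered}
(M_n+y)x=\det(x,U_n^-)\,U_n^+,\qquad \det(U_n^+,U_n^-)=2y,\\
(M_n-y)x=\det(x,U_n^+)\,U_n^- .
\end{gathered}\tag{5}
$$
Moreover,
$$\|U_n^+\|\,\|U_n^-\|=\|M_n+y\|\asymp1.\tag{6}$$
The upper bound holds because $M_n$ has bounded coefficients. If $y\neq0$, the lower bound follows from $\det(U_n^+,U_n^-)=2y$. If $y=0$, it follows from $M_nM_n'+M_n'M_n=R'(z)I\neq0$ and the boundedness of $M_n'(z)$.

## 3. The growth estimate

Since $R$ has simple zeros, $X$ is a connected Riemann surface, and so is $X^\circ=X\setminus\{y=0\}$. For $P=(z,y)$ write $P^*=(z,-y)$.

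For any polynomial $D$, the differential $D\,dz/y=2D\,dy/R'$ is holomorphic on $X$. Adding two points at infinity, each with local coordinate $1/z$, makes $X$ compact. If $\deg D<p$, then $D/y=O(z^{-2})$, so $D\,dz/y$ is holomorphic at these two points as well.

Define polynomials $S_n$, $n\in\mathbb Z$, by $S_0=0$ and $S_n-S_{n-1}=F_n$.

**Proposition.** *The mean $Q=\langle F\rangle$ exists and is a monic polynomial of degree $p$. The function*
$$h(P)=\operatorname{Re}\int_{(E_0,0)}^{P}\frac{Q\,dz}{y}$$
*is single-valued and harmonic on $X$, and $h(P^*)=-h(P)$. For every $P\in X$,*
$$\|U_n^\pm\|\asymp e^{\pm nh(P)}\qquad(n\in\mathbb Z).\tag{7}$$

*Proof.* **Step 1: a differential identity.** On $X^\circ$ put
$$\Pi_n=\frac{M_n+y}{2y},\qquad \Phi_n=T_n\Pi_0=\Pi_nT_n=\Pi_nT_n\Pi_0 .$$
By (4), $\Pi_n$ is a projection of rank one, the three expressions for $\Phi_n$ agree, and $\Phi_n$ never vanishes.

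Let $s_n=\operatorname{tr}(\Pi_0T_n^{-1}T_n')$. Since $A_n^{-1}A_n'=\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, the product rule gives
$$s_n-s_{n-1}=\operatorname{tr}\big(\Pi_0T_{n-1}^{-1}A_n^{-1}A_n'T_{n-1}\big)=\operatorname{tr}\big(\Pi_{n-1}A_n^{-1}A_n'\big)=\frac{F_n}{y}.$$
As $s_0=0$, we get $s_n=S_n/y$. A rank one projection $\Pi$ satisfies $\Pi B\Pi=\operatorname{tr}(\Pi B)\Pi$ for every matrix $B$, so
$$\Pi_nT_n'\Pi_0=T_n\Pi_0T_n^{-1}T_n'\Pi_0=s_n\Phi_n .$$
Differentiating $\Phi_n=\Pi_nT_n\Pi_0$ therefore yields
$$\boxed{\ \Phi_n'=\frac{S_n}{y}\,\Phi_n+\Pi_n'\Phi_n+\Phi_n\Pi_0'.\ }\tag{8}$$

Let $c$ be a piecewise smooth path in $X^\circ$ from $P_1$ to $P_2$. Along $c$, we have $d\log\|\Phi_n\|=\operatorname{Re}\operatorname{tr}(\Phi_n^\dagger\,d\Phi_n)/\|\Phi_n\|^2$, where $\dagger$ is the conjugate transpose. By (8), this differs from $\operatorname{Re}(S_n\,dz/y)$ by at most $(\|\Pi_n'\|+\|\Pi_0'\|)\,|dz|$. Since $M_n$ has bounded coefficients, $\Pi_n'$ is bounded on $c$ uniformly in $n$. Hence
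$$\log\frac{\|\Phi_n(P_2)\|}{\|\Phi_n(P_1)\|}=\operatorname{Re}\int_c\frac{S_n\,dz}{y}+O(1).\tag{9}$$

**Step 2: closed paths.** For a closed path $c$ in $X^\circ$ and a polynomial $D$, put
$$\ell_c(D)=\operatorname{Re}\oint_c\frac{D\,dz}{y}.$$
By (9), $\ell_c(S_n)=O(1)$ for every $c$.

The polynomials $S_n/n$, $n\ge1$, are monic of degree $p$ and have bounded coefficients. Let $Q$ be any subsequential limit. Then $\ell_c(Q)=0$ for all $c$. Since loops in $X$ can be pushed off the finite set $\{y=0\}$, the function $h$ defined with this $Q$ is single-valued and harmonic on $X$. The involution $P\mapsto P^*$ fixes $(E_0,0)$ and changes the sign of $Q\,dz/y$, so $h(P^*)=-h(P)$.

Now suppose that $\deg D<p$ and $\ell_c(D)=0$ for all $c$. Then $\operatorname{Re}\int D\,dz/y$ is single-valued and harmonic on the compactified curve. It is therefore constant, and $D=0$. Thus the $\ell_c$ separate points of the finite-dimensional real vector space $\{D:\deg D<p\}$, and finitely many of them form a system of linear coordinates on it.

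The polynomial $S_n-nQ$ belongs to this space, and $\ell_c(S_n-nQ)=O(1)$ for each $c$. Consequently
$$S_n-nQ\ \text{ has coefficients bounded in } n\in\mathbb Z.\tag{10}$$
In particular $\langle F\rangle=Q$.

**Step 3: a path from $P^*$ to $P$.** Let $P\in X^\circ$. By (5),
$$\|\Phi_n(P)\|=\frac{\|U_n^+\|\,\|U_0^-\|}{2|y|},\qquad \|\Phi_n(P^*)\|=\frac{\|U_n^-\|\,\|U_0^+\|}{2|y|}.$$
Apply (9) to a path from $P^*$ to $P$, and use (10) to replace $S_n$ by $nQ$. This gives
$$\|U_n^+\|/\|U_n^-\|\asymp e^{2nh(P)}.$$
The same relation holds when $y=0$. In that case $h(P)=0$ because $P=P^*$, while the solutions $U^+$ and $U^-$ are nonzero by (6) and proportional by (5). Combining this relation with (6) proves (7). ∎

Since $h$ is odd, $\gamma(z)=|h(z,y)|$ is a well-defined continuous function on $\mathbb C$. It vanishes at every $E_m$ and is harmonic wherever it is positive.

## 4. The spectrum: proof of (i)–(iii)

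**Identification of $\Sigma$.** The entries of the first identity in (5) give
$$y-G_n=a_n\psi_{n+1}^+\psi_n^-,\qquad y+G_n=-a_n\psi_n^+\psi_{n+1}^-,\qquad 2F_n=\psi_n^+\psi_n^- .\tag{11}$$
For each sufficiently large $|z|$ we have $|F_n(z)|\asymp1$, because the $F_n$ are monic with bounded coefficients. For such $z$ put
$$r_n=\frac{\psi_n^+}{\psi_n^-}=\frac{(\psi_n^+)^2}{2F_n}=\frac{2F_n}{(\psi_n^-)^2}.$$
The upper bounds in (7), applied to the last two expressions, give $|r_n|\asymp e^{2nh}$. By (11),
$$\frac{G_n-y}{G_n+y}=\frac{r_{n+1}}{r_n}.$$
The sum defining $L$ therefore telescopes, and $L=2h$ for large $|z|$. Its continuation to $X$ is $2h$, so
$$\Sigma=\{z:\gamma(z)=0\}.$$

**The case $\gamma(z)>0$.** Choose $y$ with $h(z,y)=\gamma(z)$. Then $y\ne0$, so $U^+$ and $U^-$ form a basis of solutions. By (7), every nonzero solution is unbounded at $+\infty$ or at $-\infty$.

Also by (7), the kernel
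$$K(n,m)=-\frac1{2y}\,\psi^+_{\min(n,m)}\,\psi^-_{\max(n,m)}$$
is $O(e^{-\gamma(z)|n-m|})$, so it defines a bounded operator on $\ell^2(\mathbb Z)$. The entries of $(H-z)K$ vanish off the diagonal and equal $\det(U_n^+,U_n^-)/(2y)=1$ on it. Both matrices are symmetric, so $K(H-z)=I$ as well. Thus $z\notin\sigma(H)$. By (11), the diagonal Green's function is $K(n,n)=-F_n/y$.

**The case $\gamma(z)=0$.** Now $\|U_n^+\|\asymp1$, so $\psi^+$ is a bounded solution that is not in $\ell^2$. Let $u^{(N)}$ be its truncation to $[-N,N]$. Then $\|u^{(N)}\|\to\infty$, whereas $(H-z)u^{(N)}$ has at most four nonzero entries, all bounded uniformly in $N$. Hence $z\in\sigma_{\rm ap}(H)$. This completes the proof of (ii).

Suppose $V_n=T_nV_0$ corresponds to an $\ell^2$ solution. Then $\det(V_n,U_n^+)$ is constant and tends to $0$. So $V$ is a multiple of $U^+$, which forces $V=0$. Thus $H-z$ is injective. Its adjoint is its complex conjugate and is injective too, so $H-z$ has dense range. The range is not closed, since otherwise $H-z$ would be invertible. This proves (i).

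Finally, write $H=H_1+iH_2$, where $H_1$ and $H_2$ are the self-adjoint Jacobi operators with coefficients $(\operatorname{Re}a,\operatorname{Re}b)$ and $(\operatorname{Im}a,\operatorname{Im}b)$. Their off-diagonal parts have norms at most $2\sup|\operatorname{Re}a|$ and $2\sup|\operatorname{Im}a|$. Hence $(u,Hu)$ lies in the rectangle of (iii) for every unit vector $u$. Every point of $\sigma(H)=\sigma_{\rm ap}(H)$ is a limit of such numbers, which proves (iii).

## 5. The shape of the spectrum: proof of (iv)–(vii)

**The complement.** On a bounded component of $\mathbb C\setminus\Sigma$, the function $\gamma$ would be positive and harmonic with boundary values zero. This contradicts the maximum principle. Since $\Sigma$ is compact, its complement has exactly one unbounded component. The complement is therefore open and connected, which proves (vii).

**Local form.** Let $z_0\in\Sigma$, and put
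$$k=\begin{cases}2\nu(z_0)+1,& R(z_0)=0,\\ 2\nu(z_0)+2,& R(z_0)\neq0.\end{cases}$$
Near $z_0$, the function $Q/\sqrt R$ is $(z-z_0)^{k/2-1}$ times a nonvanishing holomorphic function. Termwise integration gives
$$\int_{z_0}^z\frac{Q\,dz}{\sqrt R}=(z-z_0)^{k/2}w(z),$$
where $w$ is holomorphic and $w(z_0)\ne0$. Then $\zeta=(z-z_0)w(z)^{2/k}$ is a conformal coordinate near $z_0$. Because $\gamma(z_0)=0$, in this coordinate
$$\gamma=|\operatorname{Re}\zeta^{k/2}|.$$
So near $z_0$ the set $\Sigma$ consists of the $k$ rays $\{\zeta:\zeta^k\in(-\infty,0]\}$. In the $z$-plane these are $k$ analytic arcs leaving $z_0$, with angle $2\pi/k$ between neighbours.

In particular, $\Sigma$ has empty interior. By (vii) and the Jordan curve theorem, it contains no simple closed curve.

**Global form.** Call $z_0\in\Sigma$ a vertex if $k\ne2$. The vertices are all the $E_m$, together with those $\tilde\lambda_j$ that lie in $\Sigma$. Near any other point of $\Sigma$, the set is a single regular analytic curve.

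Remove from $\Sigma$ small disjoint coordinate discs $\{|\zeta|<\varepsilon\}$ about the vertices. What remains is a compact analytic one-dimensional manifold with boundary, and it has no closed component. It is therefore a finite disjoint union of arcs. Prolong these along the removed rays. This exhibits $\Sigma$ as a finite union of analytic arcs that end at vertices and meet only there. The two ends of each arc are distinct, since $\Sigma$ contains no simple closed curve.

This proves (iv). The local form at the vertices gives (v), as well as the location, number of arcs and angles in (vi).

**Crossings occur.** Take $a_n=1$ and $b_n=(-1)^ni\sqrt2$; a similar example appears in [6]. Then (1) holds with $p=1$, $f_1=b$, $g_1=-2$ and $g_0=g_2=f_2=0$. We find
$$F_n=z+b_n,\qquad G_n=-z^2-2,\qquad R=z^4-4,\qquad Q=z.$$
The integral of $z\,dz/\sqrt{z^4-4}$ along the real axis from $\sqrt2$ to $0$ is purely imaginary. Hence $\tilde\lambda_1=0$ lies in $\Sigma$. It is not a zero of $R$, so it is a right-angle crossing. This completes (vi) and the proof of the theorem. ∎
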